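# A short proof of Pirio's linearization theorem for webs of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirio proved that an $(n+2)$-web of hypersurfaces in dimension $n$ is compatible with a unique projective connection, and that the web is linearizable exactly when the curvature of this connection vanishes. We give a short, self-contained proof. The earlier computations are replaced by one observation: a cubic form that vanishes on four distinct hyperplanes is zero.

## 1. Introduction

Let $U\subset\mathbb C^n$ be a domain, with $n\ge2$. All objects are holomorphic. A *$d$-web* on $U$, for $d\geq n$, consists of $d$ foliations by hypersurfaces such that, at every point, any $n$ of their conormals are linearly independent. It is *linearizable* near a point if some chart there sends all its leaves to pieces of hyperplanes.

A projective connection is *compatible* with the web if all the leaves are totally geodesic. It is *flat* near a point if, in some chart there, its geodesics are the straight lines. Projective connections and their curvature are defined in §2.

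**Theorem** (Pirio [P, §2.1]). *Let $\mathcal W$ be an $(n+2)$-web on $U$.*

1. *There is a unique projective connection $\Pi_{\mathcal W}$ compatible with $\mathcal W$.*
2. *The following are equivalent:*
   - *(a) $\mathcal W$ is linearizable near some point;*
   - *(b) $\Pi_{\mathcal W}$ is flat near some point;*
   - *(c) the curvature of $\Pi_{\mathcal W}$ vanishes identically on $U$.*

   *When these conditions hold, (a) and (b) hold near every point.*

### Earlier proofs

The case $n=2$ goes back to Blaschke and Bol [BB, §29]; see also [H] and [PP, §6.1]. There, part 1 comes down to a Vandermonde determinant. I know of two proofs for general $n$.

- **Pirio** [P, §4.1] normalizes the web and writes compatibility as a square linear system. For $n=3$ he evaluates its $15\times15$ determinant. He then treats $n>3$ by restricting to three-dimensional intersections of leaves. Part 2 is deduced from Cartan's theory of normal projective connections.
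- **Goldberg and Lychagin** [GL] give the shorter of the two proofs. They normalize the defining 1-forms and express the Christoffel symbols through the structure functions of the dual frame and an unknown matrix. They compute the symmetric part of this matrix from the $(n+1)$-st foliation and its skew part from the $(n+2)$-nd. For part 2 they quote the flatness criteria of Liouville and Weyl.

### What is new

The contribution is the proof of part 1, which is the part specific to webs. We reduce it to Lemma 1, a statement about a quadratic map of one vector space. That lemma follows from a degree count, by induction from the trivial case $n=1$. We do not normalize the web, evaluate a determinant, solve any equation explicitly, or treat any dimension $n\geq 2$ separately. Unlike [GL], we obtain no closed formula for $\Pi_{\mathcal W}$, but the theorem does not need one.

The count of equations and unknowns is Pirio's, and the induction is a pointwise relative of his slicing. The statement of Lemma 1 is known in another subject: it is a low-degree case of the description of the logarithmic derivations of a generic hyperplane arrangement [Yu, Wi]. Restriction to a hyperplane is a standard tool there (see [ADS]). We use none of these results.

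The flatness criterion behind part 2 is due to Weyl [We] and Cartan [C]. We prove it in §4 by the classical method of normalized lifts (compare [G]), for which no novelty is claimed. Beyond linear algebra and basic analysis, the only result used without proof is the following form of Frobenius' theorem [S, Ch. 3].

> **Frobenius.** Let $\omega$ be a square matrix of 1-forms. The equation $dF=F\omega$ has an invertible solution near every point if and only if $d\omega+\omega\wedge\omega=0$.

## 2. Definitions

Repeated indices are summed from $1$ to $n$, and $\partial_i=\partial/\partial x^i$.

**Quadratic maps.** Let $\mathcal Q$ be the space of homogeneous quadratic maps $Q:\mathbb C^n\to\mathbb C^n$. We write $Q^k(v)=Q^k_{ij}v^iv^j$ with $Q^k_{ij}=Q^k_{ji}$.

Call $Q$ *radial* if $v\wedge Q(v)=0$ for all $v$. This means that $Q(v)=\varphi(v)v$ for a linear form $\varphi$. Indeed, the identities $v^1Q^k=v^kQ^1$ show first that $Q^1=\varphi v^1$, and then that $Q^k=\varphi v^k$.

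Let $\mathcal Q_0\subset\mathcal Q$ be the subspace of *trace-free* maps, defined by $Q^k_{kj}=0$, that is, by $\operatorname{div}Q=0$. Since $\operatorname{div}(\varphi(v)v)=(n+1)\varphi(v)$, it is a complement to the space of radial maps. Hence
$$
\dim\mathcal Q_0=n\cdot\frac{n(n+1)}2-n=(n+2)\cdot\frac{n(n-1)}2 .\tag{1}
$$

**Projective connections.** The geodesics of an affine connection solve $\ddot c+\Gamma(\dot c)=0$, where $\Gamma:U\to\mathcal Q$ is given by the symmetrized Christoffel symbols. An immersed curve is a geodesic up to reparametrization exactly when
$$
\dot c\wedge\big(\ddot c+\Gamma(\dot c)\big)=0.\tag{2}
$$
A *projective connection* is given locally by affine connections, two of which are identified when they have the same unparametrized geodesics. By (2), this happens exactly when their difference is radial at every point. So a projective connection on $U$ is the same thing as a holomorphic map
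$$\Pi:U\to\mathcal Q_0 .$$
The functions $\Pi^k_{ij}$ are its Thomas symbols. A submanifold is *totally geodesic* if it contains every germ of geodesic tangent to it.

**Curvature.** For $\Gamma:U\to\mathcal Q$ and functions $P_{ij}$, put
$$
\omega(\Gamma,P)=\begin{pmatrix}0&P_{ij}\,dx^j\\ dx^k&\Gamma^k_{ij}\,dx^j\end{pmatrix}.
$$
This matrix has size $n+1$, with rows indexed by $0,k$ and columns by $0,i$. Given $\Pi$, put
$$
R_{ij}=\partial_k\Pi^k_{ij}-\Pi^k_{mj}\Pi^m_{ik},\qquad \omega_\Pi=\omega\Big(\Pi,\frac{R}{1-n}\Big).
$$
The *curvature* of $\Pi$ is the $\mathfrak{sl}_{n+1}$-valued 2-form
$$\Omega_\Pi=d\omega_\Pi+\omega_\Pi\wedge\omega_\Pi.$$
These are the usual coordinate expressions of Cartan's normal connection and its curvature, as in [P, §3.3.2]. We use only these formulas and assume no invariance property.

## 3. Proof of part 1

**Lemma 1.** *Let $V$ be a vector space of dimension $n\ge1$. Let $\ell_1,\dots,\ell_{n+2}$ be linear forms on $V$, any $n$ of which are independent. If a homogeneous quadratic map $Q:V\to V$ sends each hyperplane $H_a=\ker\ell_a$ into itself, then $v\wedge Q(v)=0$ for all $v\in V$.*

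*Proof.* For $n=1$ there is nothing to prove. Let $n\ge2$. On $H_a$, the other $n+1$ forms restrict to forms any $n-1$ of which are independent. By induction, $v\wedge Q(v)$ vanishes on $H_a$. The components of $v\wedge Q(v)$ are therefore cubic forms vanishing on $n+2\ge4$ distinct hyperplanes. Being divisible by $\ell_1\cdots\ell_{n+2}$, they are zero. ∎

We next recall the standard condition for a foliation to be totally geodesic. Let its leaves be locally the level sets of a submersion $u$. Along a solution of $\ddot c+\Pi(\dot c)=0$ we have
$$
(u\circ c)''=q(\dot c),\qquad\text{where}\quad q(v)=\partial_i\partial_ju\;v^iv^j-du(\Pi(v)).
$$
If the leaves are totally geodesic, then $q$ vanishes on $\ker du$. Conversely, if $q$ vanishes on $\ker du$, then $q=\theta\cdot du$ for some 1-form $\theta$. The function $h=(u\circ c)'$ then satisfies $h'=\theta(\dot c)h$, so it vanishes identically if it vanishes initially. Thus the leaves are totally geodesic.

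Now let $u_1,\dots,u_{n+2}$ define $\mathcal W$ locally, and put $H_a(x)=\ker d_xu_a$. By the above, $\Pi$ is compatible with $\mathcal W$ if and only if, at every point $x$,
$$
du_a(\Pi(v))=\partial_i\partial_ju_a\;v^iv^j\qquad\text{for all }v\in H_a(x),\quad a=1,\dots,n+2.\tag{3}
$$
The left-hand sides define a linear map
$$
L_x:\mathcal Q_0\longrightarrow\bigoplus_{a=1}^{n+2}\operatorname{Sym}^2H_a(x)^*,\qquad Q\longmapsto\big((d_xu_a\circ Q)|_{H_a(x)}\big)_a .
$$
An element of $\ker L_x$ sends each $H_a(x)$ into itself. By Lemma 1 it is radial, and since it is trace-free it is zero. By (1), the source and target of $L_x$ have the same dimension. So $L_x$ is an isomorphism, and (3) has exactly one solution at each point.

In local holomorphic frames of the bundles $H_a$, the system (3) has holomorphic coefficients. Its solution is therefore holomorphic, by Cramer's rule. By uniqueness, the local solutions glue over $U$. This proves part 1, on $U$ and on each of its open subsets. ∎

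## 4. Proof of part 2

**(a) ⇒ (b).** Suppose that a chart $y$ linearizes $\mathcal W$. The projective connection whose geodesics are the straight lines of this chart is compatible with $\mathcal W$. By uniqueness, it equals $\Pi_{\mathcal W}$ on the domain of $y$.

**(b) ⇒ (a).** In a chart where the geodesics are straight lines, each leaf contains the germs of all its tangent lines. Locally the leaf is then the graph of a function with zero Hessian, so it is a piece of a hyperplane.

It remains to compare (b) and (c). For a local map $f$ with values in the column vectors $\mathbb C^{n+1}$, let $F$ be the square matrix $(f,\partial_1f,\dots,\partial_nf)$. Read column by column, the equation $dF=F\,\omega(\Gamma,P)$ says that
$$
\partial_i\partial_jf=P_{ij}\,f+\Gamma^k_{ij}\,\partial_kf.\tag{4}
$$
Moreover, every matrix solution $(F_0,\dots,F_n)$ of that equation comes from such an $f$, because column $0$ of the equation reads $dF_0=F_k\,dx^k$.

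**Lemma 2.** *Suppose that $f$ satisfies (4) and that $F$ is invertible. Then $[f]$ is a local biholomorphism to $\mathbb P^n$, under which the geodesics of $\Gamma$ correspond exactly to the lines.*

*Proof.* The vector $f$ is nonzero and the $\partial_if$ are independent modulo $f$, so $[f]$ is a local biholomorphism. Let $c$ be an immersed curve and put $\gamma=f\circ c$. By (4),
$$
\gamma'=df(\dot c),\qquad\gamma''=P_{ij}\dot c^i\dot c^j\,\gamma+df\big(\ddot c+\Gamma(\dot c)\big).
$$
Since $F$ is invertible, (2) holds if and only if $\gamma''$ lies in the plane spanned by $\gamma$ and $\gamma'$. This says that the plane is constant, that is, that $[\gamma]$ lies on a line. ∎

Write $\Pi=\Pi_{\mathcal W}$.

**(c) ⇒ (b), near every point.** By Frobenius, $dF=F\omega_\Pi$ has an invertible solution near every point. Apply Lemma 2 and take an affine chart of $\mathbb P^n$.

**(b) ⇒ (c).** Let $y$ be a chart, on a small ball, in which the geodesics of $\Pi$ are the lines. Put
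$$
f=J^{-1/(n+1)}\,(1,y^1,\dots,y^n)^{T},\qquad J=\det(\partial_iy^k).
$$
Then $\det F=1$. In particular the columns of $F$ form a basis, so (4) holds for unique $\Gamma$ and $P$, both symmetric in $i,j$. We show that the form $\omega:=\omega(\Gamma,P)=F^{-1}dF$ equals $\omega_\Pi$.

First, $\Gamma^k_{kj}\,dx^j=\operatorname{tr}\omega=d\log\det F=0$, so $\Gamma$ is trace-free. By Lemma 2 it has the same geodesics as $\Pi$. Hence $\Gamma=\Pi$.

Second, $d\omega+\omega\wedge\omega=0$, because $\omega=F^{-1}dF$. The $(k,i)$ entry of this identity, evaluated on $(\partial_l,\partial_j)$, is
$$
\partial_l\Pi^k_{ij}-\partial_j\Pi^k_{il}+\Pi^k_{ml}\Pi^m_{ij}-\Pi^k_{mj}\Pi^m_{il}+\delta^k_lP_{ij}-\delta^k_jP_{il}=0.\tag{5}
$$
Set $l=k$ and sum. The second and third terms drop out because $\Pi$ is trace-free, and we are left with
$$
R_{ij}+(n-1)P_{ij}=0.
$$

Thus $\omega=\omega_\Pi$, and $\Omega_\Pi=0$ on the ball. Since $U$ is connected and $\Omega_\Pi$ is holomorphic, $\Omega_\Pi=0$ on $U$. The theorem is proved. ∎

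## 5. Complements

Nothing in this section is needed for the theorem. The first two items recover the other forms in which Pirio states it.

**The Weyl and Liouville tensors.** Since $\Pi^k_{ij}$ and $R_{ij}$ are symmetric in $i,j$, column $0$ of $\Omega_\Pi$ vanishes:
$$
\Omega_\Pi=\begin{pmatrix}0&C_i\\0&K^k_i\end{pmatrix}.
$$
The block $K$ is the Weyl tensor. Its components $K^k_{ilj}$ are the left side of (5) with $P=R/(1-n)$, so $K^k_{ikj}=0$.

- If $n=2$, this identity reads $K^1_{i12}=K^2_{i21}=0$, so $K=0$. Hence (c) is equivalent to the vanishing of the Liouville tensor $C$.
- If $n\ge3$, then (c) is equivalent to $K=0$. Indeed, suppose that $K=0$. The $(k,i)$ entry of the identity $d\Omega_\Pi=\Omega_\Pi\wedge\omega_\Pi-\omega_\Pi\wedge\Omega_\Pi$ gives $dx^k\wedge C_i=0$ for all $k$. In dimension at least $3$, this forces the 2-form $C_i$ to vanish.

**More foliations.** For $d\ge n+2$, a $d$-web is linearizable if and only if the connections of all its $(n+2)$-subwebs coincide and are flat. Indeed, in a linearizing chart each of them is the connection whose geodesics are the lines, so they coincide on $U$ by the identity theorem. Conversely, the proof of (b) ⇒ (a) applies to every leaf.

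**Real webs.** The proof also works for real $C^\infty$ webs, with (a), (b) and (c) all read near one given point. In §4, change the sign of $y^1$ if necessary so that $J>0$.

**Mixed webs.** Quadratic maps also remove the computer calculation in [P, §5.4]. That calculation proves the case $n=3$ of the following statement.

**Proposition.** *Consider $n$ foliations by hypersurfaces, with conormals $\ell_1,\dots,\ell_n$, and $n$ foliations by curves, with tangent fields $X_1,\dots,X_n$. Suppose that at every point the $\ell_a$ are independent, the $X_b$ are independent, and $\ell_a(X_b)\ne0$ for all $a,b$. Then exactly one projective connection makes all the leaves totally geodesic. Its curvature vanishes if and only if some local chart makes all the leaves affine.*

*Proof.* By (2), the integral curves of a field $X$ are geodesics exactly when $\Pi(X)\equiv-X^j\partial_jX$ modulo $X$. This gives $n-1$ linear equations for each $X_b$. Together with (3) for the $n$ hypersurface foliations, we have
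$$n(n-1)+n\cdot\frac{n(n-1)}2=\dim\mathcal Q_0$$
equations at each point. As in §3, it suffices to show that any solution $Q$ of the homogeneous system is radial.

Such a $Q$ satisfies $\ell_a\circ Q=\varphi_a\ell_a$ and $Q(X_b)=\lambda_bX_b$ (no summation), for some linear forms $\varphi_a$ and scalars $\lambda_b$. Since $\ell_a(X_b)\ne0$, we get $\varphi_a(X_b)=\lambda_b$ for all $a,b$. The $X_b$ form a basis, so all the $\varphi_a$ equal one form $\varphi$. The $\ell_a$ also form a basis, so $Q(v)=\varphi(v)v$. The last assertion follows as in §4. ∎
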